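\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hk}{\mathcal H^k}
\newcommand{\T}{\mathcal T}
\newcommand{\En}{\mathcal E}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Av}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mres}{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[On the approximation of $GSB_nV$ maps]{On the approximation of $GSB_nV$ maps and the Mumford--Shah functional in higher codimension}
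\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A density theorem is proven for the space $GSB_nV$ of Sobolev maps from $\R^m$ to $\R^n$ whose distributional Jacobian has a singular part of finite size. If the $n\times n$ minors are in $L^\gamma$, with $\gamma<n/(n-1)$, such a map is a strong limit of maps with polyhedral singular set, with convergence of the minors and of the size. The statement is false for $\gamma=n/(n-1)$. As a consequence, Ghiraldin's phase-field approximation of the Mumford--Shah functional in codimension $n$ is shown to $\Gamma$-converge without any hypothesis on the singular set, and the exact condition on the residual stiffness is found.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Free discontinuity problems whose singular set has codimension $n\geq2$, such as a family of vortex lines or of cavities, cannot be set in $SBV$. The role of $BV$ is then played by the \emph{functions of bounded higher variation} of Jerrard and Soner \cite{JS}. The analogues of $SBV$ and $GSBV$ are the spaces $SB_nV$ of De Lellis \cite{DL} and $GSB_nV$ of Ambrosio and Ghiraldin \cite{AG2}.

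Throughout the paper $\Omega\subset\R^m$ is a bounded Lipschitz open set, and
\begin{equation}\label{eq:exp}
m>n\geq 2,\qquad k:=m-n,\qquad n-1<p<n,\qquad s<\infty,\qquad \frac{n-1}{p}+\frac1s\leq1 .
\end{equation}
For $u\in W^{1,p}(\Omega;\R^n)\cap L^s(\Omega;\R^n)$ one sets
\[
j(u):=u^1\,du^2\wedge\dots\wedge du^n,\qquad Ju:=d\,j(u),\qquad Mu:=du^1\wedge\dots\wedge du^n .
\]
Here $j(u)\in L^1$, the distribution $Ju$ is the \emph{distributional Jacobian}, and $Mu$ is the pointwise form whose coefficients are the $n\times n$ minors of $\nabla u$. The map $u$ is in $GSB_nV(\Omega)$ if $Mu\in L^1$ and $T_u:=Ju-Mu$ has finite \emph{size}. In that case $T_u$ lives on a rectifiable \emph{singular set} $S_u$ with $\hk(S_u)<\infty$, although it need not be a measure (see Section~\ref{sec:prel}).

This space was introduced in \cite{AG2} in order to minimise, with lower order terms, the Mumford--Shah type energy
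\begin{equation}\tag{MS}\label{eq:MS}
\En(u):=\int_\Omega\big(|\nabla u|^p+|Mu|^\gamma\big)\,dx+c_0\,\hk(S_u),\qquad\gamma>1 .
\end{equation}
Following Ambrosio and Tortorelli \cite{AT}, Ghiraldin \cite{Ghi} proposed to approximate \eqref{eq:MS} by
\begin{equation}\tag{AT}\label{eq:AT}
\En_\e(u,v):=\int_\Omega\Big(|\nabla u|^p+(v+\kappa_\e)|Mu|^\gamma+\e^{q-n}|\nabla v|^q+\frac{W(1-v)}{\e^n}\Big)dx ,
\end{equation}
defined when $Ju=Mu\in L^1(\Omega)$ and $v\in W^{1,q}(\Omega;[0,1])$. We assume that $q>n$, that $\kappa_\e\geq0$, and that $W\colon[0,1]\to[0,\infty)$ is continuous, nondecreasing, and zero only at $0$. The corresponding constant in \eqref{eq:MS} is
\begin{equation}\label{eq:c0}
c_0:=\inf\Big\{\int_{\R^n}\big(|\nabla\psi|^q+W(\psi)\big)dx\colon\ \psi\in W^{1,q}_{\rm loc}(\R^n;[0,1]),\ \psi(0)=1\Big\},
\end{equation}
which is positive by Morrey's inequality.

In \cite{Ghi} the $\Gamma$-liminf inequality is proven for all limits $u$. The $\Gamma$-limsup inequality is obtained only when the Minkowski content of $S_u$ equals $\hk(S_u)$, and the density in energy of such maps is left open. To our knowledge it has remained so. Our main result answers the question. We call \emph{$k$-polyhedron} a finite union of closed simplices of dimension at most $k$.

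\begin{theorem}\label{teo:density}
Let $1\leq\gamma<\frac n{n-1}$, and let $u\in GSB_nV(\Omega)$ with $Mu\in L^\gamma(\Omega)$. Then there are $k$-polyhedra $K_i\subset\Sigma_i$, constants $C_i$, and bounded maps $u_i\in GSB_nV(\Omega)$, locally Lipschitz in $\Omega\sm\Sigma_i$, such that $T_{u_i}$ is a measure,
\[
|\nabla u_i|\leq \frac{C_i}{\dist(\cdot,\Sigma_i)},\qquad |T_{u_i}|\leq C_i\,\hk\mres K_i,
\]
and
\begin{subequations}
\begin{gather}
\lim_{i\to\infty}\Big(\|u_i-u\|_{L^s(\Omega)}+\|\nabla u_i-\nabla u\|_{L^p(\Omega)}+\|Mu_i-Mu\|_{L^\gamma(\Omega)}\Big)=0,\label{eq:main1}\\
\lim_{i\to\infty}\hk(K_i)=\lim_{i\to\infty}\hk(S_{u_i})=\hk(S_u).\label{eq:main2}
\end{gather}
\end{subequations}
\end{theorem}

Neither boundedness of $u$ nor finiteness of the mass of $Ju$ is required. The bound on $\gamma$ cannot be improved: the conclusion is false for $\frac n{n-1}\leq\gamma<\frac p{p-1}$ (Proposition~\ref{prop:counter}). Nor can one ask that $\Sigma_i=K_i$ (Remark~\ref{rem:eight}).

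Theorem~\ref{teo:density} completes the analysis of \eqref{eq:AT}. Set $\En(u,v):=\En(u)$ if $u\in GSB_nV(\Omega)$ and $v=1$, and extend $\En$ and $\En_\e$ by $+\infty$ to $L^s(\Omega;\R^n)\times L^1(\Omega)$.

\begin{theorem}\label{teo:gamma}
Let $1<\gamma<\frac n{n-1}$. The functionals $\En_\e$ $\Gamma$-converge to $\En$ in $L^s(\Omega;\R^n)\times L^1(\Omega)$, as $\e\to0$, if and only if $\kappa_\e=o(\e^{n(\gamma-1)})$.
\end{theorem}

The upper bound in \cite{Ghi} requires $\frac1\gamma\geq\frac{n-1}p+\frac1s$, which under \eqref{eq:exp} implies $\gamma<\frac n{n-1}$. So Theorem~\ref{teo:gamma} also enlarges the range of exponents. We do not treat $\Gamma$-convergence for $\gamma\geq\frac n{n-1}$, nor the regularity of minimisers of \eqref{eq:MS}.

Let us compare Theorem~\ref{teo:density} with earlier density results. In $SBV$ the classical theorems \cite{BCP,CT} rest on the regularity theory of \cite{DCL}, which is not available for \eqref{eq:MS}. The direct constructions, in $SBV$ \cite{DFP,CFI} and in $SBD$ or $GSBD$ \cite{Cha,CC,Cri}, concern linear differential operators, for which convolution and interpolation are effective. The same is true of the approximation of energies defined on currents \cite{CDMS,CFM}, where the current is not required to be a Jacobian.

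Here the obstacle is the nonlinearity of $Mu$. The natural bound for the minors of a mollified or interpolated map is of order $|\nabla u|^n$, which is not integrable. Truncation is not available either, since it may create new singular points \cite{AG2}.

We now describe the proof. As in \cite{Cha}, we first construct a \emph{rough approximation}, whose energy is controlled only up to a constant. As in \cite{CC,Cri}, we distinguish good and bad cubes. From \cite{Cri} we take the principle of replacing the map, in the bad cubes, by a model that carries no bulk energy and is close enough to $u$ to control the singularities it creates. In \cite{Cri} this model is an infinitesimal rigid motion. Here it is a map of rank $n-1$, obtained by retracting onto the $(n-1)$-skeleton of a triangulation, as in the deformation theorem \cite[4.2.9]{Fed} and in \cite{Bet,HL}. We average over the translations of the triangulation, as is done in $SBV$ in \cite{CFI}.

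The retraction opens a cavity along the whole dual $k$-skeleton, whose measure diverges as the mesh is refined. The main point is to cancel these cavities \emph{in signed volume}. On each $(n-1)$-face we attach a bubble, akin to the dipoles of \cite{BCL}, whose volume depends on the point of $\Omega$. The volumes are given by the homotopy operator of the \v Cech complex \cite[\S8]{BT}. They are as large as $|\nabla u|^n$, but only their derivatives appear in the minors, and these are controlled by $Mu$ alone. The singular set that survives is a staircase around $S_u$. We straighten it by moving barycentres onto $S_u$, in the manner of Whitney's triangulation of submanifolds \cite[Chapter~IV]{Whi}.

Section~\ref{sec:prel} contains the notation and two lemmas. The rough approximation is constructed in Section~\ref{sec:rough}. Theorem~\ref{teo:density} and its optimality are proven in Section~\ref{sec:main}. Section~\ref{sec:appl} is devoted to Theorem~\ref{teo:gamma} and to the convergence of minima.

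\section{Notation and preliminaries}\label{sec:prel}

We write $|E|$ for the Lebesgue measure of $E$, $\omega_n$ for the measure of the unit ball of $\R^n$, and $[x_0,\dots,x_l]$ for the convex hull of the points $x_i$, oriented by their order. We fix a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. If $\Sigma$ is a $k$-polyhedron and $d_\Sigma:=\dist(\cdot,\Sigma)$, then
\begin{equation}\label{eq:tube}
\lim_{\delta\to0}\frac{|\{d_\Sigma<\delta\}|}{\omega_n\delta^n}=\hk(\Sigma),\qquad
\int_{\{d_\Sigma<\delta\}}d_\Sigma^{-r}\,dx\leq C(\Sigma,r)\,\delta^{n-r}\quad(0\leq r<n,\ \delta\leq1).
\end{equation}

\medskip\noindent\textbf{Jacobians and size.}
We use two known facts about maps in $W^{1,p}\cap L^s$, both valid also for $m=n$.
\begin{itemize}
\item[(J1)] If $u_i\to u$ in $L^s$ and $\nabla u_i\rightharpoonup\nabla u$ in $L^p$, then $Ju_i\to Ju$ in the flat norm, hence as distributions \cite[Section~2]{AG2}.
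\item[(J2)] If $Ju$ is a measure, its absolutely continuous part is $Mu$ \cite{Mul,DLG}.
\end{itemize}
Given an $n$-dimensional subspace $L$ and $y\in L^\perp$, let $u_y$ be the restriction of $u$ to $\Omega_y:=\Omega\cap(y+L)$. The next statement collects the definition of size by slicing, the rectifiability theorem, and the lower semicontinuity of size.

\begin{proposition}[\cite{AG1,AG2}]\label{prop:AG}
A map $u\in W^{1,p}\cap L^s$ is in $GSB_nV(\Omega)$ if and only if $Mu\in L^1(\Omega)$ and there is a finite Borel measure $\mu$ on $\Omega$ such that
\begin{equation}\label{eq:size}
\int_{L^\perp}\#(E\cap\spt T_{u_y})\,dy\leq\mu(E)
\end{equation}
for every $L$ and every Borel (equivalently, open) set $E\subset\Omega$. The least such measure is $\hk\mres S_u$, where $S_u$ is countably $\hk$-rectifiable. The size $\hk(S_u)$ is lower semicontinuous with respect to flat convergence of $T_u$.
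\end{proposition}

If $T_u=0$ in an open set $O$, then $T_{u_y}=0$ in $O\cap\Omega_y$ for a.e.\ $y$, by Fubini's theorem. Hence, if $Mu\in L^1$ and $\spt T_u$ is contained in a $k$-polyhedron $K$, then $u\in GSB_nV(\Omega)$ and $\hk(S_u\sm K)=0$.

\medskip\noindent\textbf{Maps with polyhedral singularities.}
Let $O$ be a bounded open set and $\Sigma$ a $k$-polyhedron. We denote by $\Rc(O;\Sigma)$ the class of bounded maps $w\colon O\to\R^n$, locally Lipschitz in $O\sm\Sigma$, such that $d_\Sigma|\nabla w|$ is bounded and $Mw\in L^1(O)$. Since $\mathcal H^{m-1}(\Sigma)=0$, \eqref{eq:tube} shows that $w\in W^{1,r}(O)$ for all $r<n$.

Let $\chi_\delta$ be Lipschitz functions with values in $[0,1]$, vanishing near $\Sigma$ and tending to $1$ a.e.\ as $\delta\to0$. Then $d(\chi_\delta j(w))=d\chi_\delta\wedge j(w)+\chi_\delta Mw$, so that
\begin{equation}\label{eq:Tw}
T_w=\lim_{\delta\to0}d\chi_\delta\wedge j(w)\qquad\text{as distributions.}
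\end{equation}

\begin{lemma}\label{le:calc}
Let $w\in\Rc(O;\Sigma)$.
\begin{itemize}
\item[(i)] $T_w$ is a measure, bounded by a multiple of $\hk\mres\Sigma$.
\item[(ii)] If $g\colon\R^m\to\R^n$ and $\zeta\colon\R^m\to\R$ are Lipschitz, then $g+\zeta w\in\Rc(O;\Sigma)$ and $T_{g+\zeta w}=\zeta^nT_w$. Moreover, with $b:=|\nabla g+w\otimes\nabla\zeta|$,
\begin{equation}\label{eq:minors}
|M(g+\zeta w)|\leq|\zeta|^n|Mw|+C(m,n)\,b\,(b+|\zeta||\nabla w|)^{n-1}.
\end{equation}
\item[(iii)] If $\Phi$ is a piecewise affine bi-Lipschitz homeomorphism of $\R^m$, then
\[
w\circ\Phi\in\Rc(\Phi^{-1}(O);\Phi^{-1}(\Sigma)),\quad M(w\circ\Phi)=\Phi^*Mw,\quad \spt T_{w\circ\Phi}\subset\Phi^{-1}(\spt T_w).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $\chi_\delta:=\chi(d_\Sigma/\delta)$. Then $|d\chi_\delta\wedge j(w)|\leq C\delta^{-n}\mathbf 1_{\{d_\Sigma<\delta\}}$, and (i) follows from \eqref{eq:Tw}.

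Inequality \eqref{eq:minors} comes from multilinearity. Setting $\omega:=dw^2\wedge\dots\wedge dw^n$, we also have
\[
j(g+\zeta w)=\zeta^nj(w)+g^1\zeta^{n-1}\omega+O(d_\Sigma^{2-n}).
\]
The product of the last term with $d\chi_\delta$ has $L^1$ norm $O(\delta)$. The forms $d\chi_\delta\wedge j(w)$ and $d\chi_\delta\wedge\omega=d(\chi_\delta\omega)$ are bounded in $L^1$. They converge weakly$^*$ as measures to $T_w$ and to $d\omega$, and $d\omega=0$ because $w\in W^{1,n-1}$. As $g$ and $\zeta$ are continuous, \eqref{eq:Tw} gives (ii).

For (iii), the chain rule gives $j(w\circ\Phi)=\Phi^*j(w)$ and the formula for the minors. Outside $\spt T_w$ we have $dj(w)=Mw$ with both forms in $L^1$. By mollification, this identity is preserved by bi-Lipschitz pull-back.
\end{proof}

\noindent\textbf{Triangulations.}
Let $\T_1$ be the $\Z^m$-periodic triangulation of $\R^m$ that divides $[0,1]^m$ into $m!$ simplices according to the order of the coordinates. We work with $\T=a+h\T_1$, and $\Av$ denotes the average over $a\in[0,h)^m$. The letters $z$, $G$, $F$, $\sigma$ stand for closed simplices of $\T$ of dimension $0$, $n-1$, $n$, $m$, and $\tau$ for a simplex of any dimension. For measurable $\phi\geq0$,
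\begin{equation}\label{eq:unfold}
\Av\sum_{\sigma\in\T}\phi(\sigma)=h^{-m}\sum_{\sigma_0}\int_{\R^m}\phi(a+h\sigma_0)\,da,
\end{equation}
where $\sigma_0$ runs over the $m$-simplices of $\T_1$ contained in $[0,1]^m$. Let $N(E)$ be the number of $\sigma\in\T$ with an $n$-face that meets $E$. Let $z(x)$ be the vertex such that $x\in z(x)+[0,h)^m$.

Until the end of the proof of Theorem~\ref{teo:density} we fix $\gamma$ and $u$ as in that theorem. We choose Borel representatives of $u$ and $\nabla u$, and a $\sigma$-compact set $S\subset S_u$ with $\hk(S_u\sm S)=0$. We put
\[
f:=\big(1+|u|^s+|\nabla u|^p+|Mu|^\gamma\big)\mathbf 1_\Omega\in L^1(\R^m).
\]
In this part of the paper $C$ depends only on $m,n,p,s,\gamma$. Any further dependence is shown by subscripts.

\begin{lemma}\label{le:grid}
For every $h>0$ and a.e.\ $a$ the triangulation $\T$ is \emph{admissible}, in the following sense.
\begin{itemize}
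\item[(A1)] The function $f$ is integrable on each $\tau\subset\Omega$. There are smooth maps $\phi_i$ such that $(\phi_i,\nabla\phi_i)\to(u,\nabla u)$ in $L^p(\tau)$ for all $\tau\subset\Omega$, vertices included.
\item[(A2)] $\int_{\partial F}j(u)=\int_FMu$ for every $F\subset\Omega\sm S$.
\end{itemize}
Moreover, for every $\sigma$-compact set $E$, every $g\in L^1(\R^m)$, and every simplex $\tau_0$ of $\T_1$,
\begin{gather}
\Av\,N(E)\leq Ch^{-k}\hk(E),\label{eq:count}\\
\lim_{h\to0}\Av\int_{\R^m}\Big|\fint_{z(x)+h\tau_0}g-g(x)\Big|\,dx=0.\label{eq:sample}
\end{gather}
\end{lemma}

\begin{proof}
For (A1), choose $\phi_i$ with $\sum_i\|\phi_i-u\|^p_{W^{1,p}}<\infty$ and use Fubini's theorem.

For (A2), let $L$ be the direction of $F$. By \eqref{eq:size}, $\spt T_{u_y}\subset S$ for a.e.\ $y$. In the open set $\Omega_y\sm\spt T_{u_y}$ we have $dj(u_y)=Mu_y$, with both forms in $L^1$. Apply Stokes' theorem to their mollifications and pass to the limit. This gives the identity for a.e.\ translate of $F$ contained in that set.

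If $E'$ has diameter $r\leq h$, the set of $a$ for which $a+hF_0$ meets $E'$ has measure at most $Ch^nr^k$, for every $n$-simplex $F_0$ of $\T_1$. Covering $E$ by such sets and using \eqref{eq:unfold}, we get \eqref{eq:count}.

Finally, for fixed $x$ the vertex $z(x)$ is uniformly distributed in $x-[0,h)^m$. So the average in \eqref{eq:sample} is at most $\sup_{|y|\leq C_{\tau_0}h}\|g(\cdot+y)-g\|_{L^1}$, which tends to $0$.
\end{proof}

\section{An auxiliary approximation result}\label{sec:rough}

Let $O\Subset\Omega$ be open, let $10\sqrt m\,h<\dist(O,\partial\Omega)$, and let $\T$ be admissible. The construction below uses $u$ only on simplices within distance $5\sqrt m\,h$ of $O$. Let $u_h$ be the piecewise affine interpolant of $u$, and set
\begin{equation}\label{eq:D}
D(x):=\sum_{\tau\subset z(x)+[-h,2h]^m}\fint_\tau f .
\end{equation}
The function $D$ is constant on each cube $z+[0,h)^m$.

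Let $b_\tau$ be the barycentre of $\tau$. A \emph{flag} of $\sigma$ is a chain $\tau_n\subset\dots\subset\tau_m=\sigma$ with $\dim\tau_i=i$. Its \emph{dual simplex} is $\Delta=[b_{\tau_n},\dots,b_{\tau_m}]$. The union $\Sigma$ of all dual simplices is the dual $k$-skeleton; when a polyhedron is needed we intersect it with a large cube. We set
\[
\rho:=h/d_\Sigma\geq1/\sqrt m .
\]
Fix $0<\eta<\frac1{m+1}$ and let
\[
\Delta^\eta:=\Big\{\sum_{i=n}^mt_ib_{\tau_i}\in\Delta\colon\ t_n\leq(n+1)\eta\Big\},
\]
where the $t_i$ are barycentric coordinates. We define a $k$-polyhedron $K\subset\Sigma$ as follows. For each $\sigma$ with an $n$-face that meets $S$, and for each flag of $\sigma$, we include in $K$ the whole of $\Delta$ if $\tau_n\cap S\neq\emptyset$, and only $\Delta^\eta$ otherwise.

\begin{proposition}\label{prop:rough}
There is $\hat u\in\Rc(O;\Sigma)$ such that, a.e.\ in $O$,
\begin{subequations}
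\begin{gather}
|\hat u|+|u_h|\leq CD^{1/s},\qquad h^{-1}|\hat u-u_h|+|\nabla u_h|\leq CD^{1/p},\label{eq:r1}\\
|\nabla\hat u|\leq C\eta^{-1}D^{1/p}\rho,\qquad|M\hat u|\leq C\eta^{-1}D^{1/\gamma}\rho^{n-1},\label{eq:r2}
\end{gather}
and moreover
\begin{equation}\label{eq:r3}
\spt T_{\hat u}\subset K .
\end{equation}
\end{subequations}
\end{proposition}

\begin{proof}
Let $X$ be the union of the $(n-1)$-simplices. Quantities indexed by an oriented simplex change sign with the orientation. In a sum over $G\subset\partial F$, each $G$ has the boundary orientation.

\medskip\noindent\textbf{Volumes.}
Let $D_G$ be the sum of $\fint_\tau f$ over all simplices $\tau$ that are faces of some $m$-simplex containing $G$. Then $D_G\leq D$ a.e.\ in every $\sigma\supset G$. Define the positive numbers
\[
a_G:=\min\{hD_G^{1/p},\,D_G^{1/s}\},\qquad V_G:=a_G\,(hD_G^{1/p})^{n-1}.
\]
Since $p>n-1$, the maps $\phi_i$ in (A1) converge uniformly on each $G$. So $u$ has a continuous representative on $X$, with the given values at the vertices. Every edge of $\sigma$ lies in an $(n-1)$-face of $\sigma$. Hence Morrey's inequality gives, for $\sigma\supset G$,
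\begin{equation}\label{eq:morrey}
\operatorname*{osc}_{\sigma\cap X}u+h\|\nabla u_h\|_{L^\infty(\sigma)}\leq ChD_G^{1/p},\qquad\text{while}\qquad\|u_h\|_{L^\infty(\sigma)}\leq D_G^{1/s}.
\end{equation}
With $H(t,\xi):=u_h(\xi)+t(u(\xi)-u_h(\xi))$, set
\[
A_F:=\int_{\partial F}j(u),\qquad
B_F:=\begin{cases}A_F&\text{if }F\cap S=\emptyset,\\0&\text{otherwise,}\end{cases}\qquad
e_G:=\int_{[0,1]\times G}dH^1\wedge\dots\wedge dH^n .
\]
Stokes' theorem on $[0,1]\times\partial F$ gives
\begin{equation}\label{eq:e}
\sum_{G\subset\partial F}e_G=A_F-\int_{\partial F}j(u_h).
\end{equation}
Stokes' theorem on $\partial F$ shows that $A_F$ is unchanged if a constant is added to $u$. Both facts hold for the maps $\phi_i$ and pass to the limit.

We have $|e_G|\leq C\int_G|u-u_h|(|\nabla u|+D_G^{1/p})^{n-1}$. We may estimate $u-u_h$ either in $L^\infty(G)$, by \eqref{eq:morrey}, or in $L^s(G)$, using H\"older's inequality and \eqref{eq:exp}. The same two estimates apply to $A_F$, after subtracting a constant for the first one. Together with (A2), they give
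\begin{equation}\label{eq:bounds}
|e_G|+|B_F|\leq CV_G,\qquad|B_F|\leq Ch^nD_G^{1/\gamma}\qquad\text{whenever }F\supset G .
\end{equation}

Let $\lambda_z$ be the piecewise affine function equal to $1$ at $z$ and to $0$ at the other vertices. Consider the partition of unity
\[
\theta_z:=\frac{\tilde\theta_z}{\sum_{z'}\tilde\theta_{z'}},\qquad\tilde\theta_z:=\Big(\lambda_z-\max_{z'}\lambda_{z'}+\eta\Big)_+ .
\]
Then $|\nabla\theta_z|\leq C/(\eta h)$. Since $\eta<\frac1{m+1}$, we have $\theta_z=0$ on $\sigma$ unless $z\in\sigma$. Let $B_{zG}$ be the value of $B$ on $[z,G]$ if this is an $n$-simplex of $\T$, and $0$ otherwise. Define
\[
c_G(x):=e_G-\sum_z\theta_z(x)B_{zG}.
\]
By \eqref{eq:bounds},
\begin{equation}\label{eq:c}
|c_G|\leq CV_G,\qquad|\nabla c_G|\leq\frac C{\eta h}\min\{V_G,\ h^nD_G^{1/\gamma}\}.
\end{equation}

\medskip\noindent\textbf{The approximating map.}
Fix an orientation of each $G$, and let $G':=b_G+\frac12(G-b_G)$. Define $\Theta\colon X\to X$ by
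\[
\Theta\big(b_G+t(\xi-b_G)\big):=b_G+(2t-1)_+(\xi-b_G),\qquad\xi\in\partial G,\ t\in[0,1].
\]
It maps $G$ into $G$ with Lipschitz constant at most $C$. It is the identity on $\partial G$ and is constant on $G'$.

There is a smooth $\beta_G\colon G\to\R^n$, supported in the relative interior of $G'$, with
\begin{equation}\label{eq:bubble}
|\beta_G|\leq Ca_G,\qquad|\nabla\beta_G|\leq CD_G^{1/p},\qquad\int_Gj(\beta_G)=V_G .
\end{equation}
Indeed, fix $\beta\in C^\infty_c((0,1)^{n-1};\R^n)$ with $\int j(\beta)=1$, and let $l:=\lceil hD_G^{1/p}/a_G\rceil\leq2hD_G^{1/p}/a_G$. Take a cube in $G'$ with side comparable to $h$ and divide it into $l^{n-1}$ equal cubes. In each of them place a rescaled copy of $\bar a\beta$, where $\bar a\leq a_G$ is defined by $\bar a^nl^{n-1}=V_G$.

For $\xi\in G$ set
\[
U(x,\xi):=u_h(\Theta(\xi))+P_G(x)\beta_G(\xi),\qquad P_G(x):=\operatorname{diag}\Big(\frac{c_G(x)}{V_G},1,\dots,1\Big).
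\]
This is continuous in $\xi\in X$, since $U(x,\cdot)=u_h$ on each $\partial G$.

Finally let $R\colon\R^m\sm\Sigma\to X$ be the standard retraction. On the simplex $[b_{\tau_0},\dots,b_{\tau_m}]$ of the barycentric subdivision it is given by
\[
R\Big(\sum_{i=0}^mt_ib_{\tau_i}\Big):=\frac1t\sum_{i<n}t_ib_{\tau_i},\qquad t:=\sum_{i<n}t_i .
\]
The map $R$ is locally Lipschitz. Since $d_\Sigma\leq Cht$, we have $|\nabla R|\leq C/t\leq C\rho$. We define
\[
\hat u(x):=U(x,R(x)).
\]

\medskip\noindent\textbf{Proof of \eqref{eq:r1} and \eqref{eq:r2}.}
On $[b_{\tau_0},\dots,b_{\tau_m}]$ the map $R$ takes values in the single face $G=\tau_{n-1}$. So \eqref{eq:r1} and the bound on $\nabla\hat u$ follow from \eqref{eq:morrey}, \eqref{eq:c}, and \eqref{eq:bubble}.

Where $R(x)\notin G'$ we have $\hat u=u_h\circ\Theta\circ R$. This map has rank at most $n-1$, so $M\hat u=0$ there. Where $R(x)\in G'$, the map $\hat u$ differs by a constant from $P_G\,(\beta_G\circ R)$. Since $M(\beta_G\circ R)=0$, we get
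\[
M\hat u=V_G^{-1}\,dc_G\wedge R^*j(\beta_G).
\]
By \eqref{eq:bubble}, $|j(\beta_G)|\leq Ch^{1-n}V_G$. The last bound in \eqref{eq:c} then gives $|M\hat u|\leq C\eta^{-1}D_G^{1/\gamma}\rho^{n-1}$. In particular $\hat u\in\Rc(O;\Sigma)$.

\medskip\noindent\textbf{Proof of \eqref{eq:r3}.}
By Lemma~\ref{le:calc}(i), $T_{\hat u}$ is concentrated on the relative interiors of the dual simplices. Let $\Delta$ be one of them, with flag $F=\tau_n\subset\dots\subset\tau_m=\sigma$. The directions of $\Delta$ and $F$ are complementary. Near a relative interior point of $\Delta$, every $x\notin\Sigma$ can therefore be written uniquely as
\[
x=y+t(\xi-b_F),\qquad y\in\Delta,\quad t>0,\quad\xi\in\partial F,
\]
and then $R(x)=\xi$. The matrices $P_G$ are Lipschitz and $|\nabla R|=O(1/t)$. Hence, with $y$ treated as a parameter on the right-hand sides,
\[
\hat u=U(y,\xi)+O(t),\qquad d\hat u=R^*d_\xi U(y,\cdot)+O(1),\qquad j(\hat u)=R^*j(U(y,\cdot))+O(t^{2-n}).
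\]
We use \eqref{eq:Tw} with $\chi_\delta=\chi(t/\delta)$, and test with a smooth $k$-form $\varphi$ supported near the given point. The error term contributes $O(\delta)$. The form $d\chi_\delta\wedge R^*j(U(y,\cdot))$ has top degree in the variables $(t,\xi)$, so only the coefficient $\varphi_0$ of $dy$ in $\varphi$ contributes. Replacing $\varphi_0(x)$ by $\varphi_0(y)$ costs another $O(\delta)$. Integrating in $t$, we obtain
\begin{equation}\label{eq:dens}
\langle T_{\hat u},\varphi\rangle=\pm\int_\Delta\varphi_0(y)\,\vartheta(y)\,dy,\qquad\vartheta(y):=\int_{\partial F}j(U(y,\cdot)).
\end{equation}

We compute $\vartheta$. Since $\Theta$ is the identity on $\partial G$, we have $\int_Gj(u_h\circ\Theta)=\int_Gj(u_h)$. On $G'$ the map $u_h\circ\Theta$ is constant, and $\int_Gd\beta_G^2\wedge\dots\wedge d\beta_G^n=0$. Therefore $\int_Gj(U(y,\cdot))=\int_Gj(u_h)+c_G(y)$. By \eqref{eq:e},
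\[
\vartheta(y)=\sum_{z\in\sigma}\theta_z(y)\Big(A_F-\sum_{G\subset\partial F}B_{zG}\Big).
\]
Suppose that $F\cap S=\emptyset$. If $z\in F$, only the face opposite to $z$ contributes to the inner sum, and the bracket equals $A_F-B_F=0$. The vertices $z\notin F$ do not contribute in either of the following cases.
\begin{itemize}
\item No $n$-face of $\sigma$ meets $S$. Then $B=A$ on these faces, and the bracket is the sum of $A$ over the boundary of $[z,F]$. This is zero because $\partial\partial=0$.
\item $y\notin\Delta^\eta$. Then $\lambda_z(y)\leq\max_{z'}\lambda_{z'}(y)-\frac{t_n}{n+1}$ with $\frac{t_n}{n+1}>\eta$, so $\theta_z(y)=0$.
\end{itemize}
Thus $\vartheta=0$ on $\Delta\sm K$, and \eqref{eq:r3} follows from \eqref{eq:dens}.
\end{proof}

\section{Proof of the density theorem}\label{sec:main}

By \eqref{eq:count}, the average of $\hk(K)$ is at most $C\hk(S)$. The next lemma will allow us to replace $C$ by $1$.

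Let $\sigma$ be an $m$-simplex and $E\subset\R^m$. For every face $\tau$ of $\sigma$ with an $n$-face that meets $E$, choose a point $x_\tau\in E$ lying on an $n$-face of $\tau$. Define
\[
\ell(\sigma,E):=\sup\sum_{\substack{\text{flags of }\sigma\\ \tau_n\cap E\neq\emptyset}}\hk\big([x_{\tau_n},\dots,x_{\tau_m}]\big),
\]
the supremum being over all such choices. This quantity is nondecreasing in $E$ and at most $C(\operatorname{diam}\sigma)^k$. It vanishes if $E$ misses the $n$-faces of $\sigma$.

If $E$ is closed, compactness shows that $a\mapsto\ell(a+\sigma,E)$ is upper semicontinuous. It also shows that $\ell(\sigma,E_\delta)\to\ell(\sigma,E)$ as $\delta\to0$, where $E_\delta:=\{\dist(\cdot,E)\leq\delta\}$.

\begin{lemma}\label{le:inscribed}
For every $\eta>0$ there are Borel functions $\bar\ell_h$ of $a$ such that, for small $h$,
\[
\sum_{\sigma\in\T}\ell(\sigma,S)\leq\bar\ell_h,\qquad\text{and}\qquad\limsup_{h\to0}\Av\,\bar\ell_h\leq\hk(S)+\eta .
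\]
\end{lemma}

\begin{proof}
\textbf{Planes.} Let $P$ be a $k$-plane that misses the $(n-1)$-faces of $\sigma$. We claim that
\begin{equation}\label{eq:plane}
\ell(\sigma,P)\leq\hk(\sigma\cap P).
\end{equation}
Suppose that $P$ meets an $n$-face $F$. As it misses $\partial F$, it does so transversally, at one interior point. The barycentric coordinates of the vertices outside $F$ are then affine coordinates on $P$. So $P$ meets the relative interior of every face containing $F$.

By continuity, it is therefore enough to consider points $x_\tau\in P$ in the relative interior of $\tau$. For such points the sets $[x_{\tau_n},\dots,x_{\tau_m}]$ are distinct $k$-simplices of a derived subdivision of $\sigma$. They lie in $\sigma\cap P$ and do not overlap, which proves \eqref{eq:plane}.

If $P$ is a linear $k$-plane, it misses the $(n-1)$-faces of $b+\sigma_0$ for a.e.\ $b\in P^\perp$. Fix $\eta'>0$. By \eqref{eq:plane}, dominated convergence, and $\sum_{\sigma_0}|\sigma_0|=1$, there is $\delta=\delta(P)>0$ such that
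\begin{equation}\label{eq:plane2}
\sum_{\sigma_0}\int_{P^\perp}\ell(b+\sigma_0,P_\delta)\,db\leq1+\eta' .
\end{equation}

\noindent\textbf{Graphs.} Let $\Gamma=\{y+\phi(y)\colon y\in\Gamma'\}$, where $\Gamma'\subset P$ is compact and $\phi\colon P\to P^\perp$ has Lipschitz constant at most $\delta(P)/\sqrt m$. In \eqref{eq:unfold} write $a=y+\phi(y)+hb$ with $y\in P$ and $b\in P^\perp$, so that $da=h^n\,dy\,db$.

The set $\Gamma\cap(a+h\sigma_0)$ lies in $y+\phi(y)+hP_\delta$, whence $\ell(a+h\sigma_0,\Gamma)\leq h^k\ell(b+\sigma_0,P_\delta)$. It is empty if $\dist(y,\Gamma')>\sqrt m\,h$. Since $\Gamma'$ is compact, \eqref{eq:plane2} gives
\begin{equation}\label{eq:graph}
\limsup_{h\to0}\Av\sum_\sigma\ell(\sigma,\Gamma)\leq(1+\eta')\hk(\Gamma')\leq(1+\eta')\hk(\Gamma).
\end{equation}

\noindent\textbf{Conclusion.} Up to a negligible set, $S$ is covered by countably many $C^1$ submanifolds. Near each of its points, such a submanifold is a graph over its tangent plane with arbitrarily small Lipschitz constant. So there are disjoint compact graphs $\Gamma_1,\dots,\Gamma_I\subset S$ as above such that $S':=S\sm\bigcup_i\Gamma_i$ has $\hk(S')<\eta'$. For small $h$ no simplex meets two of them, and we may take
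\[
\bar\ell_h:=\sum_i\sum_\sigma\ell(\sigma,\Gamma_i)+Ch^kN(S').
\]
We conclude by \eqref{eq:graph} and \eqref{eq:count}, choosing $\eta'$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:density}]
We first approximate $u$ in the interior. Fix open sets $O'\Subset O\Subset\Omega$ and $0<\eta<\frac1{m+1}$. Let $h\to0$ along a sequence, and add the index $h$ to the objects of Section~\ref{sec:rough}. We write
\[
\mathfrak d(w):=|w-u|^s+|\nabla w-\nabla u|^p+|Mw-Mu|^\gamma .
\]

\medskip\noindent\textbf{Choice of the triangulation.}
Let $N_0$ be the number of terms in \eqref{eq:D}, and set
\[
\mathrm{Err}_h:=\|D_h-N_0f\|_{L^1(\R^m)}+\|u_h-u\|_{W^{1,1}(O)} .
\]
On each simplex, $u_h$ is a convex combination of the values of $u$ at the vertices. Its derivative along an edge is the mean of the derivative of $u$ along that edge. So \eqref{eq:sample}, applied to $f$, $u$, and $\nabla u$, gives $\alpha_h:=h+\Av\,\mathrm{Err}_h\to0$.

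Choose an admissible $\T$ for which
\[
\bar\ell_h+C_1\eta h^kN(S)+\alpha_h^{-1/2}\mathrm{Err}_h
\]
does not exceed its average. Here $C_1=C_1(m,n)$ is the constant in \eqref{eq:PhiK} below. By Lemma~\ref{le:inscribed} and \eqref{eq:count},
\begin{equation}\label{eq:choice}
\limsup_{h\to0}\big(\bar\ell_h+C_1\eta h^kN(S)\big)\leq(1+C\eta)\hk(S)+\eta,\qquad\mathrm{Err}_h\to0 .
\end{equation}

Let $r:=\max\{p,(n-1)\gamma\}$. Then $r<n$; this is the only use of the bound on $\gamma$. We claim that
\begin{equation}\label{eq:equi}
\text{the functions }D_h\rho_h^r\text{ are equi-integrable.}
\end{equation}
Indeed, on each cube $D_h$ is constant, and $\rho_h$ is a rescaled copy of a fixed function $\rho_1\in L^r((0,1)^m)$. So, for every measurable $E$ and every $t>0$,
\[
\int_ED_h\rho_h^r\leq t\int_ED_h+\|D_h\|_{L^1}\int_{(0,1)^m\cap\{\rho_1^r>t\}}\rho_1^r .
\]
The claim follows because $D_h$ converges in $L^1$.

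\medskip\noindent\textbf{Good and bad cubes.}
Fix $\Lambda>0$ with $|\{N_0f=\Lambda\}|=0$. A cube of the grid is \emph{bad} if $D_h>\Lambda$ on it, and \emph{good} otherwise. Set
\[
Z:=\{N_0f>\Lambda\},\qquad Z_h:=\{D_h>\Lambda\},\qquad\widetilde Z_h:=Z_h+h\{-1,0,1\}^m .
\]
By \eqref{eq:choice}, $|Z_h\triangle Z|\to0$. By the continuity of translations in $L^1$, also $|\widetilde Z_h\triangle Z|\to0$.

Let $\zeta_h$ be the piecewise affine function equal to $1$ at the vertices of bad cubes and to $0$ at all other vertices. Define
\[
w_h:=(1-\zeta_h)u_h+\zeta_h\hat u_h .
\]
Then $w_h=\hat u_h$ in $Z_h$ and $w_h=u_h$ outside $\widetilde Z_h$. By Lemma~\ref{le:calc}(ii), $w_h\in\Rc(O;\Sigma_h)$ and $\spt T_{w_h}\subset K_h$.

The function $b$ in \eqref{eq:minors} is here $|(1-\zeta_h)\nabla u_h+(\hat u_h-u_h)\otimes\nabla\zeta_h|$, which is at most $CD_h^{1/p}$ by \eqref{eq:r1}. Thus $|Mw_h|\leq|M\hat u_h|+C_\eta D_h^{n/p}\rho_h^{n-1}$. We use this only in the good cubes, where $D_h\leq\Lambda$. With \eqref{eq:r1} and \eqref{eq:r2} we obtain
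\begin{equation}\label{eq:wh}
|w_h|^s+|\nabla w_h|^p+|Mw_h|^\gamma\leq
\begin{cases}C_\eta\,D_h\rho_h^r&\text{in }O\cap Z_h,\\ C_{\eta,\Lambda}\,D_h\rho_h^r&\text{in }O .\end{cases}
\end{equation}
In particular, for fixed $\eta$ and $\Lambda$ the functions $\mathfrak d(w_h)$ are equi-integrable.

Now $\mathfrak d(u_h)\to0$ in measure on $O$, by \eqref{eq:choice}, and $|\widetilde Z_h\sm(Z_h\cap Z)|\to0$. So only $Z_h\cap Z$ contributes in the limit, and
\[
\limsup_{h\to0}\int_O\mathfrak d(w_h)\leq C\int_Zf+C_\eta\sup_h\int_ZD_h\rho_h^r .
\]
The triangulations do not depend on $\Lambda$, and $|Z|\to0$ as $\Lambda\to\infty$. By \eqref{eq:equi} we can fix $\Lambda$ so that
\begin{equation}\label{eq:bulk}
\limsup_{h\to0}\int_O\mathfrak d(w_h)\leq\eta .
\end{equation}

\medskip\noindent\textbf{Straightening the singular set.}
For each $\tau$ with an $n$-face that meets $S$, choose $x_\tau\in S$ on an $n$-face of $\tau$ and set
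\[
\Phi_h(b_\tau):=(1-\eta)x_\tau+\eta b_\tau .
\]
Let $\Phi_h$ fix all other barycentres, and extend it affinely to the simplices of the barycentric subdivision.

The barycentric coordinates of $\Phi_h(b_\tau)$ in $\tau$ are at least $\eta/(m+1)$. So $\Phi_h$ is a simplicial isomorphism between two derived subdivisions of $\T$. It maps each $\sigma$ onto itself, and it is bi-Lipschitz with constant $C_\eta$. It is the identity outside a union $O_h$ of $N(S)$ simplices, and $|O_h|=O(h^n)$ by \eqref{eq:choice}.

For small $h$ the map $\tilde w_h:=w_h\circ\Phi_h^{-1}$ is defined on $O'$. By Lemma~\ref{le:calc}(iii) it belongs to $\Rc(O';\Phi_h(\Sigma_h))$, and $\spt T_{\tilde w_h}\subset\Phi_h(K_h)$. A change of variables and \eqref{eq:wh} give
\[
\int_{O'\cap O_h}\mathfrak d(\tilde w_h)\leq C_{\eta,\Lambda}\int_{O_h}(f+D_h\rho_h^r),
\]
which tends to $0$ by \eqref{eq:equi}. Hence \eqref{eq:bulk} holds for $\tilde w_h$ on $O'$.

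Consider now a flag that contributes to $K_h$. If $\tau_n\cap S\neq\emptyset$, then
\[
\hk(\Phi_h(\Delta))\leq\hk([x_{\tau_n},\dots,x_{\tau_m}])+C\eta h^k .
\]
Otherwise only $\Delta^\eta$ is included. It fills a fraction at most $k(n+1)\eta$ of $\Delta$, and $\Phi_h$ is affine on $\Delta$, so $\hk(\Phi_h(\Delta^\eta))\leq C\eta h^k$. Summing over the flags,
\begin{equation}\label{eq:PhiK}
\hk(\Phi_h(K_h))\leq\sum_\sigma\ell(\sigma,S)+C_1\eta h^kN(S).
\end{equation}

We combine \eqref{eq:choice}, \eqref{eq:bulk}, and \eqref{eq:PhiK}, taking first $\eta$ and then $h$ small. It follows that for every $O'\Subset\Omega$ and $\delta>0$ there are $k$-polyhedra $K'\subset\Sigma'$ and $w\in\Rc(O';\Sigma')$ such that
\begin{equation}\label{eq:local}
\int_{O'}\mathfrak d(w)<\delta,\qquad\spt T_w\subset K',\qquad\hk(K')<\hk(S_u)+\delta .
\end{equation}

\medskip\noindent\textbf{Approximation up to the boundary.}
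Cover $\partial\Omega$ by finitely many open sets $O_l$, with vectors $\nu_l$ such that $x+t\nu_l\in\Omega$ for all $x\in\overline\Omega\cap O_l$ and all small $t>0$. Choose continuous piecewise affine $\varphi_l\geq0$, compactly supported in $O_l$, with $\sum_l\varphi_l>0$ on $\partial\Omega$. Set
\[
\Psi_t(x):=x+t\sum_l\varphi_l(x)\nu_l .
\]
Performing the displacements one at a time, we see that $\Psi_t(\overline\Omega)\subset\Omega$ for small $t>0$. Moreover $\Psi_t$ is a piecewise affine bi-Lipschitz homeomorphism of $\R^m$, and $\Psi_t\to\mathrm{id}$ in $W^{1,\infty}$. Hence $\int_\Omega\mathfrak d(u\circ\Psi_t)\to0$ as $t\to0$.

Let $t_i\to0$. Apply \eqref{eq:local} with $O'=\Psi_{t_i}(\Omega)$ and $\delta=1/i$, and define
\[
u_i:=w\circ\Psi_{t_i},\qquad K_i:=\Psi_{t_i}^{-1}(K'),\qquad\Sigma_i:=\Psi_{t_i}^{-1}(\Sigma').
\]
By Lemma~\ref{le:calc}, $u_i$ has the required regularity. It satisfies \eqref{eq:main1}, and $\limsup_i\hk(K_i)\leq\hk(S_u)$. Finally $\hk(S_{u_i})\leq\hk(K_i)$, and $T_{u_i}\to T_u$ in the flat norm by (J1) and \eqref{eq:main1}. The lower semicontinuity of size gives \eqref{eq:main2}.
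\end{proof}

We now show that the bound on $\gamma$ is optimal. The example repeats the figure-eight map of \cite{JS} along a Cantor set, in the spirit of the fractal examples of the Lavrentiev phenomenon in \cite{FMM}.

\begin{proposition}\label{prop:counter}
Let $\frac n{n-1}\leq\gamma<\frac p{p-1}$. There is a bounded $u\in W^{1,p}(\Omega;\R^n)$, with $Ju=Mu\in L^\gamma$, for which no sequence $w_i\in\Rc(\Omega;\Sigma_i)$ satisfies $w_i\to u$ in $L^1$ and $Mw_i\to Mu$ in $L^\gamma$.
\end{proposition}

\begin{proof}
Let $w\in\Rc(\Omega;\Sigma)$ with $Mw\in L^\gamma$, and let $\phi\in C_c^\infty(\R^n)$. The form $\phi(w)Mw$ is closed in $\Omega\sm\Sigma$, being a locally Lipschitz pull-back of a closed form. For $\chi_\delta=\chi(d_\Sigma/\delta)$ the norm $\|\nabla\chi_\delta\|_{L^n}$ is bounded, so
\[
\|d\chi_\delta\wedge\phi(w)Mw\|_{L^1}\leq C\|Mw\|_{L^{n/(n-1)}(\{d_\Sigma<\delta\})}\to0 .
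\]
Hence $\phi(w)Mw$ is closed in $\Omega$, and this property passes to the limit. It is therefore enough to find $u$ as in the statement such that $u^1Mu$ is not closed. We may assume that $[-2,2]^m\subset\Omega$.

\medskip\noindent\textbf{The basic cell.}
Let $\Pi=[0,y^1,\dots,y^n]\subset\R^n$ be a positively oriented simplex with $y^l\in\{y_1=1\}$. Let $Q:=\operatorname{diag}(-1,-1,1,\dots,1)$, so that $\Pi\cap Q\Pi=\{0\}$. Let $L_1$ (respectively $L_2$) be the linear map that sends $y^2$ (respectively $y^1$) to $\frac12(y^1+y^2)$ and fixes the other vertices. Then $\det L_l=\frac12$ and $\Pi=L_1\Pi\cup L_2\Pi$. Define $\widetilde L_l$ as $L_l$ on $\Pi$ and as $QL_lQ$ on $Q\Pi$.

Take a Lipschitz map $\alpha\colon\mathbb S^{n-1}\to\partial\Pi$ of degree one, based at $0$. Let $g$ be the concatenation of $\alpha$ with the inverse of $Q\alpha$. It encloses $\Pi$ with degree $1$ and $Q\Pi$ with degree $-1$.

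Let $Y$ be the union of the boundaries of the four simplices $L_l\Pi$ and $QL_l\Pi$. In $\pi_{n-1}(Y,0)$ put $a_l:=[L_l\alpha]$ and $b_l:=[QL_l\alpha]$. Then $[\alpha]=a_1a_2$ and $[Q\alpha]=b_1b_2$. This is seen directly if $n=2$, and by the Hurewicz theorem if $n\geq3$. Therefore
\[
[g]=a_1a_2b_2^{-1}b_1^{-1}=a_1[\widetilde L_2g]a_1^{-1}\,[\widetilde L_1g].
\]
Since $\gamma<\frac p{p-1}$, we can choose $\varrho$ slightly smaller than $2^{-1/(n-p)}<\frac12$ so that
\begin{equation}\label{eq:ratio}
2\varrho^{\,n-p}<1,\qquad2^{1-\gamma}\varrho^{\,n-(n-1)\gamma}<1 .
\end{equation}
Remove from the unit ball of $\R^n$ two interior balls of radius $\varrho$ with disjoint closures. By the identity for $[g]$, the remaining set has a continuous map $\bar v$ into $Y$ that equals $g$ on the outer sphere and, after rescaling, $\widetilde L_1g$ and $\widetilde L_2g$ on the inner spheres. As $Y$ is a Lipschitz neighbourhood retract, we may take $\bar v$ Lipschitz.

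\medskip\noindent\textbf{Iteration.}
Fill the two holes with rescaled copies of $\widetilde L_1\bar v$ and $\widetilde L_2\bar v$, and continue indefinitely. Outside the unit ball use $g(x'/|x'|)$. This defines a bounded map $v$ a.e.\ in $\R^n$.

On each of the $2^i$ cells of size $\varrho^i$, the map $v$ is a rescaled copy of $\widetilde L\bar v$. Here $\widetilde L$ maps each of $\Pi$ and $Q\Pi$ linearly into itself, with determinant $2^{-i}$. The form
\[
\omega:=\sum_l(-1)^{l-1}y_l\,dy_1\wedge\dots\wedge\widehat{dy_l}\wedge\dots\wedge dy_n
\]
satisfies $\widetilde L^*\omega=2^{-i}\omega$. So on these cells $|\nabla v|\leq C\varrho^{-i}$ and $|v^*\omega|\leq C2^{-i}\varrho^{-(n-1)i}$. By \eqref{eq:ratio}, $v^*\omega\in L^\gamma_{\rm loc}$.

Let $v_i$ be obtained by stopping at the $i$-th step and extending $0$-homogeneously in the holes. Then $Mv_i=0$. Also $Jv_i=0$, because the signed volume enclosed at each hole is zero (cf.\ \eqref{eq:dens}). By \eqref{eq:ratio}, $v_i\to v$ in $W^{1,p}_{\rm loc}$.

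Put $u(x):=x_m\,v(x_1,\dots,x_n)$. Applying Lemma~\ref{le:calc}(ii) to $x_mv_i$ and passing to the limit, we get
\[
Ju=Mu=x_m^{n-1}\,dx_m\wedge v^*\omega\in L^\gamma(\Omega).
\]
If $u^1Mu$ were closed, then $v^*(y_1\omega)$ would be closed in $(-2,2)^n$. But its integral over any sphere centred at $0$ with radius in $(1,2)$ equals
\[
\int_{\mathbb S^{n-1}}g^*(y_1\omega)=(n+1)\Big(\int_\Pi y_1\,dy-\int_{Q\Pi}y_1\,dy\Big)>0 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:eight}
One cannot take $\Sigma_i=K_i$ in Theorem~\ref{teo:density}. With $g$ as above, $0\in\Omega$, and $x':=(x_1,\dots,x_n)$, the map $u=g(x'/|x'|)$ has $Ju=Mu=0$. Let $\phi\in C_c^\infty(\R^n;\R^n)$ equal $(y_1^2,y_2,\dots,y_n)$ on $\Pi\cup Q\Pi$. Then $T_{\phi\circ u}\neq0$. If $\Sigma_i=K_i$, the currents $T_{\phi\circ u_i}$ would be supported in $K_i$, with $\hk(K_i)\to0$. This contradicts the lower semicontinuity of size.
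\end{remark}

\section{Applications to phase-field energies}\label{sec:appl}

The lower bound in Theorem~\ref{teo:gamma} is due to Ghiraldin \cite{Ghi}. Since our range of exponents is larger, we include a proof, which like his proceeds by slicing. In this section constants may depend on all the fixed data.

\begin{proof}[Proof of Theorem~\ref{teo:gamma}]
\textbf{Upper bound.}
Assume that $\kappa_\e=o(\e^{n(\gamma-1)})$. The $\Gamma$-limsup is lower semicontinuous. By Theorem~\ref{teo:density}, it is then enough to show that
\begin{equation}\label{eq:limsup}
\Gamma\text{-}\limsup_{\e\to0}\En_\e(w,1)\leq\int_\Omega\big(|\nabla w|^p+|Mw|^\gamma\big)dx+c_0\hk(K)
\end{equation}
whenever $w\in\Rc(\Omega;\Sigma)$, $Mw\in L^\gamma$, and $\spt T_w$ lies in a $k$-polyhedron $K$.

Let $\psi$ be a competitor in \eqref{eq:c0} with finite energy. It is uniformly continuous, so it vanishes at infinity. The functions $\min\{1,(\psi-t)_+/(1-2t)\}$ have compact support and equal $1$ near $0$. They do not exceed $\psi$ where $\psi\leq\frac12$, so their energy tends to that of $\psi$ as $t\to0$. We then apply Schwarz symmetrisation and mollify. For each $\eta>0$ this gives a smooth, compactly supported $\psi\colon[0,\infty)\to[0,1]$, equal to $1$ on some $[0,r_0]$, such that
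\[
\int_{\R^n}\Xi(|x|)\,dx\leq c_0+\eta,\qquad\Xi:=|\psi'|^q+W(\psi).
\]
Define
\[
v_\e:=1-\psi(d_K/\e),\qquad u_\e:=\chi\big(d_K/(r_0\e)\big)\,w .
\]
By Lemma~\ref{le:calc}(ii), $T_{u_\e}=0$. Clearly $(u_\e,v_\e)\to(w,1)$. The last two terms of \eqref{eq:AT} contribute at most $\e^{-n}\int\Xi(d_K/\e)\,dx$. By \eqref{eq:tube}, this tends to $\hk(K)\int_{\R^n}\Xi(|x|)\,dx$.

Outside $O_\e:=\Omega\cap\{d_K<r_0\e\}$ we have $u_\e=w$. In $O_\e$ we have $v_\e=0$, and $|O_\e|\leq C\e^n$. Splitting $O_\e$ according to whether $d_\Sigma<\e$, we get from \eqref{eq:tube} that $\int_{O_\e}|\nabla w|^r\leq C\e^{n-r}$ for $r<n$. Hence $\int_{O_\e}|\nabla u_\e|^p\leq C\e^{n-p}\to0$. By \eqref{eq:minors},
\[
\kappa_\e\int_{O_\e}|Mu_\e|^\gamma\leq C\kappa_\e\int_{O_\e}\big(|Mw|^\gamma+\e^{-n\gamma}+\e^{-\gamma}|\nabla w|^{(n-1)\gamma}\big)\leq C\kappa_\e\,\e^{-n(\gamma-1)}\to0 .
\]
Since $\eta$ is arbitrary, \eqref{eq:limsup} follows.

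\medskip\noindent\textbf{Lower bound.}
Let $\e_i\to0$ and $(u_i,v_i)\to(u,v)$, with $\En_{\e_i}(u_i,v_i)$ converging to a finite limit. Then $v=1$ and $\nabla u_i\rightharpoonup\nabla u$ in $L^p$. Let $\nu_i:=\e_i^{q-n}|\nabla v_i|^q+\e_i^{-n}W(1-v_i)$. Along a subsequence, $\nu_i\,dx$ converges weakly$^*$ to a measure $\nu$ on $\Omega$, and $v_i^{1/\gamma}Mu_i$ converges weakly in $L^\gamma$ to a form $\omega$. By weak lower semicontinuity and Proposition~\ref{prop:AG}, it is enough to prove that $\omega=Mu$ and that \eqref{eq:size} holds with $\mu=\nu/c_0$.

Fix $L$. Along a further subsequence, for a.e.\ $y\in L^\perp$ the following hold on $\Omega_y$: $(u_i,v_i)\to(u,1)$ in $L^s\times L^1$, $T_{(u_i)_y}=0$, and $v_i\in W^{1,q}$, so that $v_i$ is continuous. Let $\En_i(y)$ be the integral over $\Omega_y$ of the integrand in \eqref{eq:AT}. We claim that, along any subsequence for which $\En_i(y)$ is bounded,
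\begin{equation}\label{eq:slice}
v_i^{1/\gamma}M(u_i)_y\rightharpoonup Mu_y\ \text{ in }L^\gamma(\Omega_y),\qquad
c_0\,\#(O\cap\spt T_{u_y})\leq\liminf_i\int_{O\cap\Omega_y}\nu_i
\end{equation}
for every open set $O$.

We may extract again, so that $\nu_i\mathcal H^n\mres\Omega_y$ converges weakly$^*$ to a measure $\bar\nu$. The set $Z:=\{x\in\Omega_y\colon\bar\nu(\{x\})\geq c_0\}$ is finite. Suppose that $x_i\to x\in\Omega_y$ and $v_i(x_i)\to0$ along a subsequence. By Morrey's inequality, the functions $1-v_i(x_i+\e_i\,\cdot)$ have a subsequence converging locally uniformly on $L$ to a competitor in \eqref{eq:c0}. By lower semicontinuity, $x\in Z$.

So on each compact subset of $\Omega_y\sm Z$ the functions $v_i$ are eventually bounded away from $0$, and $M(u_i)_y=J(u_i)_y$ is bounded in $L^\gamma$. By (J1) and (J2), its weak limit there is $Ju_y=Mu_y$. Since $v_i\to1$ in measure, the first part of \eqref{eq:slice} follows. Moreover $\spt T_{u_y}\subset Z$, which gives the second part.

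For $\varphi\in C_c(\Omega)$ let $g_i(y):=\int_{\Omega_y}\varphi\,v_i^{1/\gamma}Mu_i$ and $g(y):=\int_{\Omega_y}\varphi\,Mu$. The latter is defined a.e., by Fatou's lemma and \eqref{eq:slice}. For each $t>0$, \eqref{eq:slice} gives $(g_i-g)\mathbf 1_{\{\En_i\leq t\}}\to0$ a.e., while $\{\En_i>t\}$ has measure at most $C/t$. So $g_i\to g$ in measure. On the other hand $g_i\rightharpoonup\int_{\Omega_y}\varphi\,\omega$ in $L^\gamma(L^\perp)$. As $\varphi$ and $L$ are arbitrary, $\omega=Mu$.

Finally let $O'\Subset O\subset\Omega$ be open and $\delta>0$. By \eqref{eq:slice}, for a.e.\ $y$,
\[
c_0\,\#(O'\cap\spt T_{u_y})\leq\liminf_i\Big(\int_{O'\cap\Omega_y}\nu_i+\delta\,\En_i(y)\Big).
\]
By Fatou's lemma, the integral of the right-hand side is at most $\nu(O)+C\delta$. Letting $\delta\to0$ and $O'\uparrow O$ gives \eqref{eq:size}.

\medskip\noindent\textbf{Necessity of the condition on $\kappa_\e$.}
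Suppose that $\kappa_{\e_i}\geq c\,\e_i^{n(\gamma-1)}$ for some $c>0$ and $\e_i\to0$. Assume that $0\in\Omega$, and take $u:=t\,x'/|x'|$ with $x'=(x_1,\dots,x_n)$ and $t>0$. Then $Mu=0$, $S_u=\Omega\cap\{x'=0\}$, and $|Ju|(\Omega)=t^n\omega_n\hk(S_u)$.

Let $(u_i,v_i)$ be a recovery sequence for $u$. By the lower semicontinuity of $\int|\nabla u_i|^p$, the other terms of \eqref{eq:AT} are eventually bounded by $c_0\hk(S_u)+1$, which does not depend on $t$. Hence $|\{v_i<\frac12\}|\leq C\e_i^n$. H\"older's inequality, applied on this set and on its complement, gives
\[
\int_\Omega|Mu_i|\leq C\,\kappa_{\e_i}^{-1/\gamma}\e_i^{\,n(1-1/\gamma)}+C\leq C,
\]
with $C$ independent of $t$. By (J1), $t^n\omega_n\hk(S_u)\leq C$. This is false for large $t$.
\end{proof}

As a consequence, the weak formulation of \cite{AG2} has the same infimum as the formulation with closed singular sets, and its value is the limit of the phase-field problems.

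\begin{corollary}
Let $1<\gamma<\frac n{n-1}$, $\kappa_\e=o(\e^{n(\gamma-1)})$, and $g\in L^r(\Omega;\R^n)$ with $s<r<\infty$. Then
\[
\lim_{\e\to0}\ \inf_{u,v}\Big(\En_\e(u,v)+\int_\Omega|u-g|^r\Big)=\min_{u\in GSB_nV(\Omega)}\Big(\En(u)+\int_\Omega|u-g|^r\Big).
\]
The right-hand side is also the infimum of the same energy over the maps in $\Rc(\Omega;\Sigma)$, with $\Sigma$ an arbitrary $k$-polyhedron. If $(u_\e,v_\e)$ attains the infimum on the left up to $o(1)$, then a subsequence of $u_\e$ converges in $L^s$ to a minimiser on the right.
\end{corollary}

\begin{proof}
A sequence with bounded energy is bounded in $W^{1,p}\cap L^r$, hence precompact in $L^s$, and its phase fields tend to $1$ in $L^1$. The lower bound in Theorem~\ref{teo:gamma} and Fatou's lemma apply to every limit point. For the upper bound, and for the assertion on $\Rc(\Omega;\Sigma)$, apply Theorems~\ref{teo:gamma} and~\ref{teo:density} with $r$ in place of $s$.
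\end{proof}

\end{document}
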